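\documentclass[smallextended]{svjour3}
\smartqed
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\ip}[2]{\langle #1\vert #2\rangle}
\newcommand{\Tr}{{\rm Tr}}

\begin{document}
\title{All genuinely entangled pure three-qubit states are Svetlichny nonlocal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We prove that every genuinely entangled pure state of three qubits, symmetric or not, is genuinely tripartite nonlocal in Svetlichny's original sense. Its single-copy correlations cannot be reproduced even if, in each run, any two of the parties communicate freely. Earlier results covering all these states forbid signalling within the pair, and the corresponding statement for four or more parties is known to be false. The proof uses a conditional test, in which two parties prepare states of the third qubit and the third party performs exclusion measurements on them. The result extends to a third system of arbitrary dimension when neither of the two qubits is maximally mixed. We also show that it does not extend to all permutation symmetric multiqubit states: for suitable fixed spinors and large $N$, the state $\sum_k\ket{a_k}^{\otimes N}$ has a Svetlichny model for all local measurements.
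\keywords{Svetlichny nonlocality \and Gisin's theorem \and Conditional test \and Three-qubit states \and Permutation symmetric states}
\end{abstract}

\section{Introduction}

Every entangled pure state violates a Bell inequality~\cite{gisin,PR}. With three parties, however, a violation may be due to just two of them. Svetlichny~\cite{svet} therefore called correlations genuinely tripartite nonlocal if they cannot be simulated by letting two parties answer jointly, knowing both their settings, while the third answers alone. The pair may change from run to run. Later definitions require the joint answers to be nonsignalling or time ordered~\cite{bancal,gallego}. They allow fewer simulations, so Svetlichny nonlocality implies nonlocality in each of these senses.

Anjali \emph{et al.}~\cite{anjali} studied pure symmetric three-qubit states. They found that the two-qubit marginals obey the CHSH inequality, and that a violation appears after conditioning on a measurement of the third qubit. This does not establish genuinely tripartite nonlocality, since a Bell pair with an uncorrelated third qubit violates the conditional CHSH inequality maximally.

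For models that forbid signalling within a group, the pure-state problem is solved. Chen \emph{et al.}~\cite{chen} treated symmetric multiqubit states, and Yu and Oh~\cite{yuoh} treated three parties. Very recently, Li, Scholin and Zhang~\cite{LSZ} treated all genuinely entangled pure states. They also showed that the restriction on signalling matters. For each $N\geq4$ there are genuinely entangled pure $N$-party states with a Svetlichny model for all local measurements, and most states of many qubits are of this kind.

These results do not decide whether pure three-party states are Svetlichny nonlocal. Svetlichny's own inequality detects the W state and several families of states, but misses others, including weakly entangled GHZ-type states~\cite{cereceda,ghose,ajoy}. Further inequalities for the same model are known~\cite{BGP}, but to our knowledge no argument covers all three-qubit states, or even all symmetric ones. Our main result does so.

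\begin{theorem}\label{main}
A pure three-qubit state is Svetlichny nonlocal if and only if it is genuinely entangled. One copy per run and finitely many local measurements, each with at most four outcomes, suffice.
\end{theorem}

In Section~2 we recall the two classes of genuinely entangled states and define the model. Section~3 develops the conditional test, and Section~4 applies it to prove Theorem~\ref{main}. Section~5 treats a third system of higher dimension and constructs the symmetric many-qubit counterexamples. Section~6 is a summary.

\section{Pure three-qubit states and Svetlichny's model}

A pure state is \emph{genuinely entangled} if it factors across no bipartition. For three qubits, such states form two classes under stochastic local operations and classical communication (SLOCC)~\cite{DVC}. A state of the W class is, in suitable local bases,
\begin{equation}\label{W}
\ket\psi=\mu_0\ket{000}+\mu_1\ket{100}+\mu_2\ket{010}+\mu_3\ket{001},
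\qquad \mu_0\geq0,\quad \mu_1,\mu_2,\mu_3>0 .
\end{equation}
A state of the GHZ class is
\begin{equation}\label{GHZ}
\ket\psi\propto\ket{a_0b_0c_0}+t\,\ket{a_1b_1c_1},\qquad t\neq0,
\end{equation}
where the two unit vectors of each party are linearly independent. The symmetric families $\{{\cal D}_{3,2}\}$ and $\{{\cal D}_{3,3}\}$ of Ref.~\cite{anjali}, with two and three distinct Majorana spinors, are special cases of (\ref{W}) and (\ref{GHZ}) respectively.

In a \emph{finite experiment}, Alice, Bob and Charlie each choose from a finite list of positive operator-valued measures (POVMs) with finitely many outcomes. Let $P(abc|xyz)$ be the Born probability of the outcomes $a,b,c$ for the settings $x,y,z$. A \emph{Svetlichny model} is a decomposition
\begin{equation}\label{model}
P=P_A+P_B+P_C,\qquad
P_A(abc|xyz)=\sum_\lambda q_\lambda\,\delta_{a,f_\lambda(x)}\,\delta_{(b,c),g_\lambda(y,z)},
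\end{equation}
with $q_\lambda\geq0$ and arbitrary functions $f_\lambda,g_\lambda$. The terms $P_B$ and $P_C$ have the same form, with Bob or Charlie answering alone. We call $\lambda$ a \emph{strategy} and $q_\lambda$ its weight. Randomized responses are mixtures of strategies. A state is \emph{Svetlichny nonlocal} if some finite experiment has no such model. A state that factors across a bipartition obviously has one, which proves the ``only if'' part of Theorem~\ref{main}.

For the converse we argue by contradiction, and suppose that every finite experiment on $\ket\psi$ has a model. We can then fix a single triple $(P_A,P_B,P_C)$, defined for all settings, that has the form (\ref{model}) on every finite experiment. Indeed, triples of $[0,1]$-valued functions of the settings and outcomes form a compact space in the product topology. Those valid for a given finite experiment form a closed set. Finitely many of these sets always intersect, since finitely many finite experiments can be merged into one. Hence all of them intersect. The same argument applies if we consider only POVMs with at most four outcomes, which are all that Sections~3 and~4 use for three qubits.

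The fixed triple has two elementary properties. First,
\begin{equation}\label{dom}
0\leq P_A,\,P_B,\,P_C\leq P .
\end{equation}
Second, the marginal $P_A(a|x)$ is independent of $y,z$, and the marginal $P_A(bc|yz)$ is independent of $x$; likewise for $P_B$ and $P_C$. Bob's marginal in $P_A$ may, however, depend on Charlie's setting.

Whenever a reduced qubit state $\rho_X$ is not maximally mixed, $\ket{e_X}$ denotes its eigenvector with the larger eigenvalue.

\section{Conditional exclusion test}

In this section $\ket\psi\in\mathbb C^2\otimes\mathbb C^2\otimes\mathbb C^d$ is genuinely entangled, and $\vec r$ is the Bloch vector of $\rho_A$. Bob and Charlie measure in orthonormal bases. An \emph{event} $u$ specifies their two bases and their two outcomes. If $P(u)>0$, the event leaves Alice with a pure state, whose Bloch vector we denote by $\vec s(u)$. We show that certain events cannot occur in $P_A$.

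\subsection{Conditional states on a circle}

The first lemma uses the zero-diagonal construction familiar from local state discrimination and metrology~\cite{walgate,zhou}.

\begin{lemma}\label{flat}
For every Hermitian operator $H$ on $\mathbb C^2\otimes\mathbb C^d$ there are orthonormal bases $\{\ket b\}$ and $\{\ket c\}$ with $\bra{bc}H\ket{bc}=\Tr H/(2d)$ for all $b,c$.
\end{lemma}

\begin{proof}
We may assume $\Tr H=0$. Every traceless complex matrix has zero diagonal in some orthonormal basis~\cite{fillmore}. Applied to the partial trace of $H$, this gives a qubit basis for which both $H_b=\bra bH\ket b$, $b=0,1$, are traceless. Applied to $H_0+iH_1$, it gives a basis in which the Hermitian matrices $H_0$ and $H_1$ both have zero diagonal. \qed
\end{proof}

Take the traceless operator $H=\Tr_A[(\vec m\cdot\vec\sigma-\vec m\cdot\vec r)_A\,\ket\psi\bra\psi]$. We obtain, for every direction $\vec m$, a pair of bases $M(\vec m)$ such that
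\begin{equation}\label{circle}
\vec m\cdot\vec s(u)=\vec m\cdot\vec r
\qquad\text{for every event $u$ of $M(\vec m)$ with $P(u)>0$.}
\end{equation}
Thus, whichever possible outcome Bob and Charlie agree to announce, Alice's conditional state lies on a prescribed circle.

\subsection{Exclusion measurements}

For a set of pure qubit states whose Bloch vectors have the origin in their convex hull, there is a measurement each of whose outcomes rules out one of the states~\cite{CFS,HK}. Renner \emph{et al.}~\cite{renner} have used such state exclusion to show that certain bipartite correlations have no local part. We need an approximate version.

\begin{lemma}\label{excl}
Let $u_1,\dots,u_n$ be events of positive probability, and let $\Delta$ be the distance from the origin to the convex hull of the vectors $\vec s_i=\vec s(u_i)$. Alice has an $n$-outcome POVM with the following property. In any finite experiment containing this POVM and these events, the strategies of $P_A$ that produce all of $u_1,\dots,u_n$ have total weight at most $\Delta^2$.
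\end{lemma}

\begin{proof}
Let $\vec v=\sum_iw_i\vec s_i$ be the point of the convex hull nearest to the origin. If $w_i>0$, then $\vec s_i\cdot\vec v=\Delta^2$, so $|\vec s_i-\vec v|^2=1-\Delta^2$. The operators
\begin{equation}
E_i=w_i\,[\,I-(\vec s_i-\vec v)\cdot\vec\sigma\,]
\end{equation}
are therefore positive, and they sum to $I$. In the state $\vec s_i$, outcome $i$ has probability $w_i\Delta^2$.

A strategy that produces all the events also assigns some outcome $i$ to this POVM, and so contributes to $P_A(i,u_i)$. By (\ref{dom}), the total weight is at most $\sum_iP(i,u_i)\leq\sum_iw_i\Delta^2=\Delta^2$. \qed
\end{proof}

\subsection{Events that cannot occur when Alice answers alone}

\begin{proposition}\label{key}
Suppose that $\rho_A\neq I/2$. If the outcomes $b,c$ of an event $u_0$ satisfy $\ip{e_A\,b\,c}{\psi}=0$, then $P_A(u_0)=0$.
\end{proposition}

As in a chained Bell test~\cite{BC,BKP}, the proof forces a change of sign at one of $L$ steps, and each step has probability roughly $L^{-2}$.

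\begin{proof}
We may assume $P(u_0)>0$. Choose axes with $\vec r=(0,0,r)$, where $0<r<1$. Then $\vec s(u_0)=(0,0,-1)$.

\emph{Measurements.} Fix an integer $L\geq2$. For $k=0,\dots,L$ put
\[
\vec n_k=\big(\cos(\pi k/L),\,\sin(\pi k/L),\,0\big),
\]
and let $\Pi_k$ be the plane through the origin orthogonal to $\vec n_k$. Choose a finite set $D_k$ of unit vectors in $\Pi_k$ such that every unit $\vec m\in\Pi_k$ with $m_3\leq-1/L$ has some $\vec m'\in D_k$ with
\begin{equation}\label{net}
|\vec m-\vec m'|\leq r\,|m_3|/2 .
\end{equation}
Each range $2^{-j-1}\leq-m_3\leq2^{-j}$ consists of at most two arcs of length $O(2^{-j})$, and so needs $O(1/r)$ points. We can therefore take $|D_k|=O(\log L)$, with a constant depending only on $r$. Since $\Pi_L=\Pi_0$, we take $D_L=D_0$.

Let $U_k$ consist of $u_0$ and all events of positive probability of the measurements $M(\vec m')$, $\vec m'\in D_k$. Give Bob and Charlie all the bases involved. Give Alice the POVM of Lemma~\ref{excl} for every set of at most four events in $U_k\cup U_{k+1}$, $0\leq k<L$. There are $O(L\log^4L)$ such sets.

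\emph{One plane.} In this finite experiment, consider a strategy of $P_A$ that has positive weight and produces $u_0$. By (\ref{dom}), it produces only events of positive probability. Let $S_k$ be the set of Bloch vectors of the events in $U_k$ that it produces. We claim that the projection of ${\rm conv}\,S_k$ onto $\Pi_k$ comes within $1/L$ of the origin.

Otherwise, some unit $\vec m\in\Pi_k$ has $\vec m\cdot\vec s>1/L$ for all $\vec s\in S_k$. Taking $\vec s=\vec s(u_0)$ gives $m_3<-1/L$. Choose $\vec m'$ as in (\ref{net}), and let $\vec s\in S_k$ come from the strategy's answer to $M(\vec m')$. By (\ref{circle}),
\[
\vec m\cdot\vec s=\vec m\cdot\vec r+(\vec m-\vec m')\cdot(\vec s-\vec r)
\leq-r|m_3|+2|\vec m-\vec m'|\leq0,
\]
a contradiction. Hence there are $\vec v_k\in{\rm conv}\,S_k$ and $t_k\in[-1,1]$ with
\[
|\vec v_k-t_k\vec n_k|\leq1/L .
\]

\emph{A change of sign.} Since $S_L=S_0$ and $\vec n_L=-\vec n_0$, we may take $\vec v_L=\vec v_0$ and $t_L=-t_0$. Then $t_kt_{k+1}\leq0$ for some $k$. Choose $\theta\in[0,1]$ with $\theta t_k+(1-\theta)t_{k+1}=0$. It follows that
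\[
|\theta\vec v_k+(1-\theta)\vec v_{k+1}|\leq\frac1L+|\vec n_k-\vec n_{k+1}|\leq\frac{1+\pi}{L}.
\]
By Carath\'eodory's theorem, this point lies in the convex hull of at most four elements of $S_k\cup S_{k+1}$.

Thus every strategy of positive weight that produces $u_0$ also produces one of the listed sets of events with $\Delta\leq(1+\pi)/L$. Summing the bound of Lemma~\ref{excl} over these sets gives
\begin{equation}
P_A(u_0)=O\!\left(\frac{\log^4L}{L}\right).
\end{equation}
The left side does not depend on $L$, so it is zero. \qed
\end{proof}

For three qubits, Proposition~\ref{key} applies to each party. As in Hardy-type arguments~\cite{hardy,chen,yuoh,LSZ}, we look for one outcome that is forbidden for all three bipartitions. (Leading Schmidt vectors also play a central role in Ref.~\cite{LSZ}, for nonsignalling groups.)

\begin{corollary}\label{crit}
Let $\ket\psi$ be a genuinely entangled three-qubit state with no maximally mixed qubit. It is Svetlichny nonlocal if there are vectors $a,b,c$ with
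\begin{equation}\label{triple}
\ip{e_A\,b\,c}{\psi}=\ip{a\,e_B\,c}{\psi}=\ip{a\,b\,e_C}{\psi}=0,\qquad\ip{a\,b\,c}{\psi}\neq0 .
\end{equation}
\end{corollary}

Indeed, $P_A$, $P_B$ and $P_C$ all vanish on the outcome $(a,b,c)$, while $P$ does not. For example, if $\ket\psi\propto\ket{000}+t\ket{111}$ with $0<|t|<1$, the outcome $111$ satisfies (\ref{triple}).

\section{Svetlichny nonlocality of pure three-qubit states}

We first treat two special families, which contain all the cases where the general solution of (\ref{triple}) degenerates. We then turn to the two SLOCC classes. We write $Z$ for the measurement in the basis $\{\ket0,\ket1\}$.

\subsection{States with a product leading Schmidt vector}

\begin{lemma}\label{product}
Let $\ket\psi$ be a genuinely entangled three-qubit state. If $\rho_A\neq I/2$ and $\ip{e_A}{\psi}$ is a product vector, then $\ket\psi$ is Svetlichny nonlocal.
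\end{lemma}

\begin{proof}
In suitable local bases, with $\ket{e_A}=\ket0$, the Schmidt decomposition reads
\begin{equation}
\ket\psi={\cal N}\big(\ket{000}+\ket1\ket\varphi\big),\qquad
\ket\varphi=p\ket{01}+q\ket{10}+h\ket{11},
\end{equation}
with ${\cal N}>0$ and $\Vert\varphi\Vert<1$. The phases of the three vectors $\ket1$ can be chosen so that $p,q,h\geq0$. The other two marginals are
\[
\rho_B={\cal N}^2\begin{pmatrix}1+p^2&ph\\ ph&q^2+h^2\end{pmatrix},\qquad
\rho_C={\cal N}^2\begin{pmatrix}1+q^2&qh\\ qh&p^2+h^2\end{pmatrix},
\]
and neither is maximally mixed.

Let all three parties measure $Z$. By Proposition~\ref{key}, Bob and Charlie always answer $00$ in $P_A$. The outcome $100$ has probability zero. Therefore
\begin{equation}\label{noone}
P_A(1\,b\,c|Z\,y\,z)=0\qquad\text{for all }b,c,y,z,
\end{equation}
because Alice's marginal in $P_A$ is independent of $y,z$. There are three cases.

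(i) \emph{$pqh>0$.} The matrices $\rho_B,\rho_C$ have positive entries, so $e_B,e_C$ can be taken with positive components. Hence $\ip{e_Be_C}{\varphi}>0$. Choose unit vectors $b,c$ with $\ip{b\,e_C}{\varphi}=\ip{e_B\,c}{\varphi}=0$. Then $b$ is not parallel to $e_B$. Since $\varphi$ has Schmidt rank two, the vector $\ip{c}{\varphi}$ is nonzero. It is orthogonal to $e_B$, and hence not to $b$. The outcome $(1,b,c)$ thus has positive probability. But $P_A$ vanishes on it by (\ref{noone}), and $P_B,P_C$ vanish on it by Proposition~\ref{key}.

(ii) \emph{$pq=0$.} By symmetry assume $p=0$. Genuine entanglement requires $h>0$. Here $\ket{e_B}=\ket0$, and $\ip{e_C}{0}\neq0$ because $1+q^2>h^2$. Condition (\ref{triple}) holds for
\[
\bra a=\bra1-\Big(q+h\,\frac{\ip{e_C}{1}}{\ip{e_C}{0}}\Big)\bra0,\qquad
\bra b=\bra0+\bra1,\qquad\bra c=\bra1 .
\]

(iii) \emph{$h=0$ and $pq>0$.} Here $\ket{e_B}=\ket{e_C}=\ket0$. Let $y,z$ be bases containing the real unit vectors $b=(b_0,b_1)$ and $c=(c_0,c_1)$. By (\ref{noone}),
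\[
\sum_{c'}P_B(1\,b\,c'|Z\,y\,z)=P(1\,b|Z\,y)-P_C(1\,b|Z\,y).
\]
The right side is independent of $z$, so we may evaluate the left side at $z=Z$. There the term $c'=0$ vanishes by Proposition~\ref{key}, since $\ip{1\,e_B\,0}{\psi}=0$. Hence
\[
P_B(1\,b\,c|Z\,y\,z)\leq P(1\,b\,1|Z\,y\,Z)={\cal N}^2p^2b_0^2 .
\]
In the same way, $P_C(1\,b\,c|Z\,y\,z)\leq{\cal N}^2q^2c_0^2$. The model therefore requires
\begin{equation}\label{interf}
(p\,b_0c_1+q\,b_1c_0)^2\leq p^2b_0^2+q^2c_0^2 .
\end{equation}
Take $b_0=q/2$ and $c_0=p/2$, with $b_1,c_1>0$. Then (\ref{interf}) says $(b_1+c_1)^2\leq2$. This is false, since $b_1,c_1>\sqrt3/2$. \qed
\end{proof}

\subsection{States of odd parity}

For the second family we use Svetlichny's inequality, as in Refs.~\cite{cereceda,ghose,ajoy}. Let the settings and outcomes take the values $\pm1$, and let $E(x,y,z)$ be the mean product of the outcomes. Put $\epsilon_{xyz}=1$ if $x=y=z$, and $\epsilon_{xyz}=-1$ otherwise. Every model (\ref{model}) satisfies~\cite{svet}
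\begin{equation}\label{svi}
{\cal S}=\sum_{x,y,z}\epsilon_{xyz}\,E(x,y,z)\leq4 .
\end{equation}
Indeed, a strategy gives at most $2|f(1)+f(-1)|+2|f(1)-f(-1)|=4$, where $f$ is the response of the party who answers alone.

Consider a normalized state
\begin{equation}\label{odd}
\ket\psi=\eta_1\ket{100}+\eta_2\ket{010}+\eta_3\ket{001}+\eta_0\ket{111},\qquad\eta_i\geq0,
\end{equation}
and put $C_{ij}=2(\eta_i\eta_j+\eta_0\eta_k)$ for $\{i,j,k\}=\{1,2,3\}$. The mean of $\sigma_3\otimes\sigma_3\otimes\sigma_3$ is $-1$. Replacing $\sigma_3$ by $\sigma_2$ on qubits $i$ and $j$ gives the mean $C_{ij}$, while an odd number of such replacements gives zero. Let party $i$ measure $\cos\theta_i\,\sigma_3\pm\sin\theta_i\,\sigma_2$ for the setting $\pm1$. Then
\[
{\cal S}=4\cos\theta_1\cos\theta_2\cos\theta_3+4\sum_{i<j}C_{ij}\sin\theta_i\sin\theta_j\cos\theta_k
=4+2\,\Gamma(\theta)+O(|\theta|^4),
\]
where
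\begin{equation}\label{Gamma}
\Gamma(\theta)=2\sum_{i<j}C_{ij}\theta_i\theta_j-\sum_i\theta_i^2 .
\end{equation}
Thus the state (\ref{odd}) violates (\ref{svi}) whenever the quadratic form $\Gamma$ takes a positive value.

\subsection{The W class, including $\{{\cal D}_{3,2}\}$}

Let $\ket\psi$ be given by (\ref{W}). Suppose first that $\mu_0>0$. All three marginals then have positive entries. So none is maximally mixed, and we can rescale each $\bra{e_X}$ to $\bra0+\xi_X\bra1$ with $\xi_X>0$. Put
\[
T=\ip{e_Ae_Be_C}{\psi}=\mu_0+\mu_1\xi_A+\mu_2\xi_B+\mu_3\xi_C>0,
\]
and define
\[
\bra a=\bra{e_A}-\frac{T}{2\mu_1}\bra1,\quad
\bra b=\bra{e_B}-\frac{T}{2\mu_2}\bra1,\quad
\bra c=\bra{e_C}-\frac{T}{2\mu_3}\bra1 .
\]
Replacing $j$ of the three bras in $\ip{e_Ae_Be_C}{\psi}$ by the new ones gives $T(1-j/2)$. This is zero for $j=2$ and nonzero for $j=3$, so Corollary~\ref{crit} applies.

Now let $\mu_0=0$. If some $\mu_i^2>1/2$, say $\mu_1^2$, then $\ip{e_A}{\psi}\propto\ket{00}$ and Lemma~\ref{product} applies. Otherwise all $\mu_i^2\leq1/2$, and the state has the form (\ref{odd}) with $\eta_0=0$. For $\theta_i=\mu_i/(1+2\mu_i^2)$ we find
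\[
\Gamma(\theta)=2\Big(\sum_i\mu_i\theta_i\Big)^2-\sum_i(1+2\mu_i^2)\theta_i^2=\tau(2\tau-1),
\qquad\tau=\sum_{i=1}^3\frac{\mu_i^2}{1+2\mu_i^2}.
\]
Each term of $\tau$ is at least $\mu_i^2/2$, and equality cannot hold for all three. Hence $\tau>1/2$ and $\Gamma(\theta)>0$.

\subsection{The GHZ class, including $\{{\cal D}_{3,3}\}$}

Let $\ket\psi$ be given by (\ref{GHZ}). Suppose first that no qubit is maximally mixed, and put
\[
T_0=\ip{e_Ae_Be_C}{a_0b_0c_0},\qquad T_1=t\,\ip{e_Ae_Be_C}{a_1b_1c_1}.
\]
If $T_0T_1=0$, then some $\ip{e_X}{\psi}$ is a product vector, and Lemma~\ref{product} applies. Otherwise choose a root $\kappa\neq1$ of $\kappa^2=-T_0/T_1$. Define $\bra a$ by
\[
\ip{a}{a_0}=\ip{e_A}{a_0},\qquad\ip{a}{a_1}=\kappa\,\ip{e_A}{a_1},
\]
and define $\bra b$ and $\bra c$ in the same way. Replacing $j$ of the three bras now gives an amplitude proportional to $T_0+\kappa^jT_1$. This is zero for $j=2$ and equals $T_0(1-\kappa)\neq0$ for $j=3$, so Corollary~\ref{crit} applies.

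It remains to treat a maximally mixed qubit, say $\rho_A=I/2$. Choose phases so that the overlaps $g_A=\ip{a_0}{a_1}$, $g_B=\ip{b_0}{b_1}$ and $g_C=\ip{c_0}{c_1}$ lie in $[0,1)$. Then
\[
\ket\psi\propto\ket{a_1}\big(g_A\ket{b_0c_0}+t\ket{b_1c_1}\big)+\sqrt{1-g_A^2}\;\ket{a_1^\perp}\ket{b_0c_0}.
\]
The two vectors of Bob and Charlie must be orthogonal and of equal norm. This gives $g_A+t\,g_Bg_C=0$ and $|t|=1$. If $g_Bg_C>0$, it follows that $t=-1$. If $g_Bg_C=0$, then $g_A=0$, and we can change the phase of $\ket{a_1}$ to make $t=-1$.

Choose Alice's basis so that $\ket{a_{0,1}}=\cos\vartheta\ket0\pm\sin\vartheta\ket1$ with $0<\vartheta\leq\pi/4$, and do the same for Bob and Charlie. The state then has the form (\ref{odd}), with all four $\eta_i>0$ and $\eta_0^2+\eta_1^2=1/2$. Therefore
\[
C_{12}^2+C_{13}^2=4(\eta_0^2+\eta_1^2)(\eta_2^2+\eta_3^2)+16\,\eta_0\eta_1\eta_2\eta_3>1,
\]
and
\[
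\Gamma(1,C_{12},C_{13})=C_{12}^2+C_{13}^2-1+2\,C_{12}C_{13}C_{23}>0 .
\]
This completes the proof of Theorem~\ref{main}.

For a finite experiment, the distributions (\ref{model}) form a polytope. Each genuinely entangled pure three-qubit state therefore strictly violates a linear inequality valid for all Svetlichny models. The same inequality is violated by all mixed states sufficiently close to it.

\section{Beyond three qubits}

\subsection{Two qubits and a system of arbitrary dimension}

\begin{theorem}\label{22d}
Let $\ket\psi\in\mathbb C^2\otimes\mathbb C^2\otimes\mathbb C^d$ be genuinely entangled, with $\rho_A\neq I/2$ and $\rho_B\neq I/2$. Then $\ket\psi$ is Svetlichny nonlocal.
\end{theorem}

\begin{proof}
Write $\rho=\rho_{AB}$, and let $R$ be its support. By Theorem~\ref{main} we may assume that $\dim R$ is $3$ or $4$. We first find an open set of product vectors $u=\ket{ab}$ on which $P_C$ vanishes.

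\emph{Exclusion by Charlie.} Say that a Hermitian operator $Y$ on $R$ \emph{admits} $u$ if $\bra vY\ket v\leq0$ for all $v\in R\cap u^\perp$. Let ${\cal Y}$ be the compact set of Hermitian $Y$ on $R$ with $\Vert Y\Vert=1$, $\Tr(\rho Y)\geq0$, and at most one positive eigenvalue. Each $Y\in{\cal Y}$ has exactly one positive eigenvalue $y_1$, which is bounded away from zero on ${\cal Y}$.

Given $u_1,\dots,u_n$, consider the sums $\sum_i\rho_i$ with $\rho_i\geq0$ supported on $R\cap u_i^\perp$. They form a closed convex cone. If $\rho$ lies outside it, separation gives some $Y\in{\cal Y}$ that admits every $u_i$. If $\rho$ lies in it, Charlie has a POVM that prepares the $\rho_i$~\cite{HJW}, so that $P(u_i,i)=0$ for all $i$. Once this POVM is included, no strategy of positive weight in $P_C$ produces all the $u_i$.

\emph{Operators that can be eliminated.} Let ${\cal Y}_0$ consist of those $Y\in{\cal Y}$ that are invertible on $R$ and have $\Tr\,Y^{-1}\geq0$. For every other $Y\in{\cal Y}$, there is a product basis none of whose vectors is admitted by $Y$:
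\begin{itemize}
\item If $Y$ has a null vector in $R$, take a product basis with no vector orthogonal to it. For each basis vector $u$, adding a multiple of the null vector to the positive eigenvector gives some $v\in R\cap u^\perp$ with $\bra vY\ket v>0$.
\item If $\Tr\,Y^{-1}<0$, extend $Y^{-1}$ by zero on $R^\perp$. Lemma~\ref{flat} gives a product basis with $\bra uY^{-1}\ket u<0$ for all its vectors. The form $Y$ is then negative on $Y^{-1}u$. Hence it takes a positive value on the $Y$-orthogonal complement of this vector, which is $R\cap u^\perp$.
\end{itemize}
In both cases the same basis works for all nearby $Y$.

\emph{The remaining operators.} For $Y\in{\cal Y}_0$, every negative eigenvalue has modulus greater than $y_1$, because there are at least two of them. It follows that ${\cal Y}_0$ is compact, and that $\Tr(QY)<0$ for every projector $Q$ in $R$ of rank at least two. Let $\chi$ be a leading eigenvector of $\rho$. Then $\rho$ is a nonnegative combination of $\ket\chi\bra\chi$ and such projectors, with a positive coefficient for the identity on $R$. Hence $\bra\chi Y\ket\chi>0$ throughout ${\cal Y}_0$. By compactness, the same holds for all vectors of $R$ sufficiently close to $\chi$.

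Choose a product vector orthogonal to $\chi$ but not to all of $R$. This is possible because infinitely many product directions are orthogonal to $\chi$, while $\dim R^\perp\leq1$. Every product vector $u$ in a small neighbourhood $O$ of it is orthogonal to a vector of $R$ close to $\chi$. So no element of ${\cal Y}_0$ admits $u$.

For $u\in O$, the operators in ${\cal Y}$ that admit $u$ thus form a compact set disjoint from ${\cal Y}_0$. Finitely many product bases eliminate all of them. Whatever a strategy answers to these bases, no $Y\in{\cal Y}$ admits both $u$ and all these answers. Including Charlie's POVM for each possible list of answers gives $P_C(u)=0$.

\emph{A common outcome.} Choose $\ket{ab}\in O$ with $a$ not parallel to $e_A$ and $b$ not parallel to $e_B$. If $\dim R=3$, require also that $\ket{a^\perp b^\perp}\notin R$. These conditions hold generically. The vectors $\ket{e_Ab}$, $\ket{ae_B}$ and $\ket{ab}$ form a basis of the orthogonal complement of $\ket{a^\perp b^\perp}$, so their projections onto $R$ are linearly independent. Hence some $\varphi\in R$ is orthogonal to the first two but not to the third. Choose $c$ with $\ip{c}{\psi}\propto\ket\varphi$. The outcome $(a,b,c)$ has positive probability. But $P_C$ vanishes on it, and so do $P_A$ and $P_B$ by Proposition~\ref{key}. \qed
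\end{proof}

\subsection{Symmetric states of many qubits}

For $N$ parties, a Svetlichny model is a mixture of strategies in which the two sides of some bipartition answer separately. The counterexamples of Ref.~\cite{LSZ} are obtained from random states and are not permutation symmetric. We now give symmetric ones of a simple form.

A product of rank-one POVMs on $N-1$ qubits prepares an ensemble of pure states of the remaining qubit, that is, a probability measure on the Bloch sphere. We use the following criterion, which is needed only in this subsection.

\begin{lemma}[Li, Scholin and Zhang, Lemma 8 of Ref.~\cite{LSZ}]\label{lsz}
There is a weak neighbourhood ${\cal U}$ of the uniform measure on the Bloch sphere with the following property. Suppose that each of finitely many settings of one party prepares a finite ensemble of pure qubit states, and that these ensembles lie in ${\cal U}$ and have a common mean. Then the correlations with any finite family of POVMs on the qubit are Bell local.
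\end{lemma}

Let $\ket{a_1},\dots,\ket{a_K}$ be spinors with Bloch vectors $\vec a_k$. Regard pairs of indices as edges of a graph. We say that the spinors are in \emph{general position} if, for any three edges $\{k,l\}$ forming a forest, the three differences $\vec a_k-\vec a_l$ are linearly independent. Each of these determinants is a real analytic function on $(S^2)^K$. It is not identically zero, as one sees by mapping the forest onto a spanning tree of a tetrahedron. General position therefore holds on a dense open set.

\begin{theorem}\label{sym}
Let $K$ be sufficiently large. Let the spinors be in general position, with $\frac1K\sum_k\delta_{\vec a_k}$ sufficiently close to the uniform measure. Then, for all sufficiently large $N$, the symmetric state proportional to
\begin{equation}
\ket{\Psi_N}=\frac1{\sqrt K}\sum_{k=1}^K\ket{a_k}^{\otimes N}
\end{equation}
is genuinely entangled, and every finite experiment on it has a Svetlichny model.
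\end{theorem}

\begin{proof}
As $N\to\infty$, the norm of $\Psi_N$ tends to one, and its one-qubit marginal tends to the mixed state $\frac1K\sum_k\ket{a_k}\bra{a_k}$. A symmetric pure state that factors across a bipartition is fully product. Hence $\Psi_N$ is genuinely entangled for large $N$.

We isolate the first qubit. It suffices to consider rank-one POVMs, since every POVM is a coarse-graining of one. By Lemma~\ref{lsz}, we need only show that every product of such POVMs on the other qubits prepares an ensemble in ${\cal U}$. The means agree automatically.

\emph{Almost all branches are distinguished.} Consider one POVM, with elements $w_i(I+\vec n_i\cdot\vec\sigma)$, where $|\vec n_i|=1$ and $\sum_iw_i=1$. Its outcome probabilities on $\ket{a_k}$ are $p_{ik}=w_i(1+\vec n_i\cdot\vec a_k)$, and
\begin{equation}\label{hell}
1-\sum_i\sqrt{p_{ik}p_{il}}=\frac12\sum_i\big(\sqrt{p_{ik}}-\sqrt{p_{il}}\big)^2
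\geq\frac1{16}\sum_iw_i\,[\vec n_i\cdot(\vec a_k-\vec a_l)]^2 .
\end{equation}
By general position, there is $\gamma>0$ such that the sum of $[\vec n\cdot(\vec a_k-\vec a_l)]^2$ over any three-edge forest is at least $\gamma$, for every unit $\vec n$.

Write the elements of the product measurement as $\ket{u_j}\bra{u_j}$, and put
\[
c_{jk}=K^{-1/2}\,\bra{u_j}\big(\ket{a_k}^{\otimes(N-1)}\big),\qquad F_{kl}=K\sum_j|c_{jk}c_{jl}| .
\]
Then $F_{kk}=1$, and $F_{kl}$ is the product of the overlaps $\sum_i\sqrt{p_{ik}p_{il}}$ of the $N-1$ parties. By (\ref{hell}), the product of $F_{kl}$ over any three-edge forest is at most $\varepsilon^3$, where $\varepsilon=e^{-\gamma(N-1)/48}$. The graph of pairs with $F_{kl}>\varepsilon$ therefore contains no three-edge forest. Its set $J$ of non-isolated vertices has at most four elements.

\emph{The prepared ensemble.} Outcome $j$ prepares the unnormalized vector $v_j=\sum_kc_{jk}\ket{a_k}$. Divide the indices into blocks, namely $J$ and the singletons outside $J$. For each block $\beta$, put $t_{j\beta}=\sum_{k\in\beta}|c_{jk}|$. Let $\beta(j)$ be a block with the largest $t_{j\beta}$, and let $v_j'=\sum_{k\in\beta(j)}c_{jk}\ket{a_k}$. Since $F_{kl}\leq\varepsilon$ for indices in different blocks,
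\[
\sum_j\sum_{\beta\neq\beta(j)}t_{j\beta}^2\leq\sum_j\sum_{\beta\neq\beta'}t_{j\beta}t_{j\beta'}\leq K\varepsilon,
\qquad\sum_j\Vert v_j-v_j'\Vert^2\leq K^2\varepsilon .
\]
For $k\notin J$, the vectors $v_j'$ with $\beta(j)=\{k\}$ are parallel to $\ket{a_k}$, and their total squared norm lies between $1/K-K\varepsilon$ and $1/K$. Those with $\beta(j)=J$ have total squared norm at most $\sum_jt_{jJ}^2\leq16/K$.

Let $f$ be a function on the sphere with $|f|\leq1$ and Lipschitz constant at most one. Put $G(v)=\Vert v\Vert^2f(\vec s_v)$, where $\vec s_v$ is the Bloch vector of $v$, and $G(0)=0$. This function is homogeneous of degree two and Lipschitz on unit vectors. So $|G(v)-G(v')|\leq C(\Vert v\Vert+\Vert v'\Vert)\Vert v-v'\Vert$ for an absolute constant $C$. By the Cauchy--Schwarz inequality, the prepared ensemble $\nu$ satisfies
\[
\Big|\int f\,d\nu-\frac1K\sum_kf(\vec a_k)\Big|\leq\frac{20}{K}+o(1)\qquad(N\to\infty),
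\]
uniformly in $f$ and in the product measurement. The supremum over such $f$ defines a metric for the weak topology. Hence $\nu\in{\cal U}$ under the stated hypotheses. \qed
\end{proof}

\section{Summary}

We have proved that genuine entanglement and Svetlichny nonlocality coincide for pure three-qubit states. In particular, every state of the symmetric classes $\{{\cal D}_{3,2}\}$ and $\{{\cal D}_{3,3}\}$ remains nonlocal when any two parties may communicate freely. The proof rests on the fact that two qubits, measured separately, can confine the conditional state of the third to a circle with any prescribed axis. It extends to a third system of any dimension if neither qubit is maximally mixed. For many qubits the conclusion fails even under permutation symmetry.

Our test uses non-projective measurements, and the number of settings depends on the state. We have not determined whether projective qubit measurements, or a fixed number of settings, suffice. The case of three parties with arbitrary local dimensions also remains open.

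\begin{thebibliography}{99}
\bibitem{gisin} N. Gisin, Phys. Lett. A \textbf{154}, 201 (1991)
\bibitem{PR} S. Popescu, D. Rohrlich, Phys. Lett. A \textbf{166}, 293 (1992)
\bibitem{svet} G. Svetlichny, Phys. Rev. D \textbf{35}, 3066 (1987)
\bibitem{bancal} J.-D. Bancal, J. Barrett, N. Gisin, S. Pironio, Phys. Rev. A \textbf{88}, 014102 (2013)
\bibitem{gallego} R. Gallego, L. E. W\"urflinger, A. Ac\'in, M. Navascu\'es, Phys. Rev. Lett. \textbf{109}, 070401 (2012)
\bibitem{anjali} K. Anjali, A. S. Hejamadi, H. S. Karthik, S. Sahu, Sudha, A. R. Usha Devi, Characterizing nonlocality of pure symmetric three-qubit states, arXiv:2005.02943
\bibitem{chen} Q. Chen, S. Yu, C. Zhang, C. H. Lai, C. H. Oh, Phys. Rev. Lett. \textbf{112}, 140404 (2014)
\bibitem{yuoh} S. Yu, C. H. Oh, Tripartite entangled pure states are tripartite nonlocal, arXiv:1306.5330
\bibitem{LSZ} X. Li, O. Scholin, Y. Zhang, Equivalence of genuine multipartite entanglement and nonlocality for pure states, arXiv:2612.27125
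\bibitem{cereceda} J. L. Cereceda, Phys. Rev. A \textbf{66}, 024102 (2002)
\bibitem{ghose} S. Ghose, N. Sinclair, S. Debnath, P. Rungta, R. Stock, Phys. Rev. Lett. \textbf{102}, 250404 (2009)
\bibitem{ajoy} A. Ajoy, P. Rungta, Phys. Rev. A \textbf{81}, 052334 (2010)
\bibitem{BGP} J.-D. Bancal, N. Gisin, S. Pironio, J. Phys. A \textbf{43}, 385303 (2010)
\bibitem{DVC} W. D\"ur, G. Vidal, J. I. Cirac, Phys. Rev. A \textbf{62}, 062314 (2000)
\bibitem{walgate} J. Walgate, A. J. Short, L. Hardy, V. Vedral, Phys. Rev. Lett. \textbf{85}, 4972 (2000)
\bibitem{zhou} S. Zhou, C.-L. Zou, L. Jiang, Quantum Sci. Technol. \textbf{5}, 025005 (2020)
\bibitem{fillmore} P. A. Fillmore, Amer. Math. Monthly \textbf{76}, 167 (1969)
\bibitem{CFS} C. M. Caves, C. A. Fuchs, R. Schack, Phys. Rev. A \textbf{66}, 062111 (2002)
\bibitem{HK} T. Heinosaari, O. Kerppo, J. Phys. A \textbf{51}, 365303 (2018)
\bibitem{renner} M. J. Renner, E. P. Lobo, A. Konderak, R. Augusiak, A. Ac\'in, All pure entangled states can lead to fully nonlocal correlations, arXiv:2604.26605
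\bibitem{BC} S. L. Braunstein, C. M. Caves, Ann. Phys. \textbf{202}, 22 (1990)
\bibitem{BKP} J. Barrett, A. Kent, S. Pironio, Phys. Rev. Lett. \textbf{97}, 170409 (2006)
\bibitem{hardy} L. Hardy, Phys. Rev. Lett. \textbf{71}, 1665 (1993)
\bibitem{HJW} L. P. Hughston, R. Jozsa, W. K. Wootters, Phys. Lett. A \textbf{183}, 14 (1993)
\end{thebibliography}

\end{document}
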